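# Positivity for Algebraic Quantum Hypergroups

Claude

*Autonomous unpublished manuscript*

**Abstract**

The dual of a ∗-algebraic quantum hypergroup is again a ∗-algebraic quantum hypergroup. We show that this duality preserves positivity. A positive left integral forces the right integral and both integrals of the dual to be positive, as Delvaux and Van Daele expected. The scaling constant is then trivial and the modular data are diagonalizable.

We also determine when there is an operator algebraic completion. In general the algebra need not have a faithful bounded representation. It acts boundedly on its GNS space, with a contractive coproduct, if and only if the coproduct is positive. In that case the dual acts boundedly as well, and the integrals extend to invariant weights. In the compact case, complete positivity of the coproduct is exactly what is needed to obtain a compact quantum hypergroup of Chapovsky and Vainerman. Not every compact quantum hypergroup arises in this way.

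## 0. Introduction

An algebraic quantum group is an algebra with a multiplicative coproduct, an antipode and invariant integrals ([VD]). Delvaux and Van Daele found in [D-VD] that the duality for these objects survives when the coproduct is not multiplicative. Their main result (Theorems 3.11 and 3.12) says that the dual of a (∗-)algebraic quantum hypergroup is an object of the same kind, and that the bidual is the original one.

To reach operator algebras one needs positive integrals, and here the result is incomplete. A positive *left* integral only yields a positive *right* integral on the dual. Three problems are left open in Section 5 of [D-VD].

1. If there is a positive left integral, is there a positive right integral?
2. If the integrals are positive, can the algebra be represented by bounded operators in such a way that the coproduct extends by continuity?
3. Do the objects of compact type with positive integrals correspond to the compact quantum hypergroups of [C-V]?

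For algebraic quantum groups, the first two were answered affirmatively in [K-VD]. De Commer and Van Daele gave an algebraic solution of the first in [DC-VD], by showing that the modular data are diagonalizable. These arguments rely on the bijectivity of the map $a\otimes b\mapsto\Delta(a)(1\otimes b)$ or on the multiplicative unitary. Neither is available for hypergroups.

The closest work on hypergroups is that of Anderson-Sackaney and Vainerman [AS-V]. They pass to operator algebras under standing hypotheses that include the positivity of both integrals and the boundedness of both GNS representations (see their Section 2.1). De Ro [DR] constructs completions for the compact quantum hypergroups that come from ergodic actions, by methods specific to that class.

We settle the three problems. The first has a positive answer, with no further hypothesis. The second has a negative answer in general, and we give the exact condition for a completion on the GNS space with contractive coproduct. In particular, in the hypotheses of [AS-V] just mentioned, positivity of the second integral is always redundant, and boundedness is redundant as soon as the coproduct is positive in a weak sense. For the third problem, one direction holds precisely under complete positivity and the other one fails.

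*The paper is organized as follows.*

In *Section 1* we recall what we need from [D-VD].

In *Section 2* we prove the duality theorem for positive integrals (Theorem 2.3). The plan of proving local finiteness first and then diagonalizing is taken from [DC-VD]. What is new is the way to obtain local finiteness, and the sign of the eigenvalues, without a multiplicative coproduct.

In *Section 3* we show that a weakly positive coproduct forces both the algebra and its dual to act boundedly (Theorem 3.6).

In *Section 4* we extend the coproduct and the integrals (Theorems 4.1 and 4.4). We do not claim novelty for the idea of such a passage under the hypotheses of [AS-V]. We give full proofs because we need neither those hypotheses nor complete positivity.

In *Section 5* we treat the compact case and give the counterexamples. *Section 6* contains some conclusions.

We use the following *conventions*. Algebras are over $\mathbb C$ and have a non-degenerate product, but need not be unital. The multiplier algebra of $A$ is $M(A)$, the identity map is $\iota$ and the flip is $\zeta$. A functional $\omega$ is positive if $\omega(a^*a)\ge0$ for all $a$. Inner products are linear in the first variable. Tensor products of C∗-algebras are minimal. We use Kaplansky's density theorem freely, and we refer to [T] for left Hilbert algebras and weights.

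## 1. Preliminaries on algebraic quantum hypergroups

In this section we fix the notation and collect the formulas that are used later. Numbers in square brackets refer to [D-VD], in the arXiv version of April 2007.

**1.1 Definition** A *∗-algebraic quantum hypergroup* is a ∗-algebra $A$ with a coassociative, ∗-preserving linear map $\Delta:A\to M(A\otimes A)$ such that $\Delta(a)(1\otimes b)$ and $(a\otimes1)\Delta(b)$ lie in $A\otimes A$. It is required that there exist

- a counit $\varepsilon$, which is a homomorphism;
- a faithful left integral $\varphi$, so that $(\iota\otimes\varphi)\Delta(a)=\varphi(a)1$;
- a bijective anti-homomorphism $S$ with

$$S\big((\iota\otimes\varphi)(\Delta(a)(1\otimes b))\big)=(\iota\otimes\varphi)((1\otimes a)\Delta(b)).\tag{1.1}$$

It is of *compact type* if $A$ is unital.

We always take $\varphi$ self-adjoint. The *dual* is $\widehat A=\{\varphi(\,\cdot\,a)\mid a\in A\}$, with $\omega\omega'=(\omega\otimes\omega')\Delta$ and $\omega^*(a)=\overline{\omega(S(a)^*)}$. For $\omega\in\widehat A$ we put
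$$T_\omega(a)=(\omega\otimes\iota)\Delta(a)\in A.$$

**1.2 Proposition** ([D-VD]) The following hold.

(a) $A$ has two-sided local units, and it is spanned by the elements $(\iota\otimes\varphi)(\Delta(a)(1\otimes b))$ [1.6, 1.8].

(b) The counit is a ∗-homomorphism. We have $\varepsilon S=\varepsilon$, $S(a)^*=S^{-1}(a^*)$ and $\Delta S=\zeta(S\otimes S)\Delta$. The functional $\psi=\varphi S$ is a right integral. Left and right integrals are unique up to a scalar [Section 1, 2.1, 2.2, 2.4].

(c) There is an invertible self-adjoint $\delta\in M(A)$ with $(\varphi\otimes\iota)\Delta(a)=\varphi(a)\delta$, $\psi=\varphi(\,\cdot\,\delta)$ and $S(\delta)=\delta^{-1}$. There is a scalar $\nu$, the scaling constant, with $\varphi S^2=\nu\varphi$ [2.5 and the remarks after it].

(d) There are automorphisms $\sigma,\sigma'$ with $\varphi(ab)=\varphi(b\sigma(a))$ and $\psi(ab)=\psi(b\sigma'(a))$. The maps $\sigma$, $\sigma'$ and $S^2$ commute, and [2.6, 2.7]
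$$\varphi\sigma=\varphi,\quad \sigma S\sigma'=S,\quad\sigma'=\delta\sigma(\,\cdot\,)\delta^{-1},\quad\sigma(\delta)=\nu^{-1}\delta,\quad\Delta\sigma=(S^2\otimes\sigma)\Delta .$$

(e) The dual is a ∗-algebraic quantum hypergroup, and its dual is $A$. Its antipode is $\omega\mapsto\omega S$. Its counit and integrals are given by
$$\widehat\varepsilon(\varphi(\,\cdot\,a))=\varphi(a),\qquad\widehat\varphi(\psi(a\,\cdot\,))=\varepsilon(a),\qquad\widehat\psi(\varphi(\,\cdot\,a))=\varepsilon(a).$$
Moreover $\omega\,\varphi(\,\cdot\,a)=\varphi(\,\cdot\,T_{\omega S^{-1}}(a))$. A positive right integral on $A$ gives a positive left integral on $\widehat A$ [3.3, 3.8–3.12 and the remarks after 3.11].

(f) The modular automorphism of $\widehat\varphi$ is $\widehat\sigma(\omega)=\omega(S^2(\,\cdot\,)\delta^{-1})$ [4.1].

We need some simple consequences.

**1.3 Lemma** We have $|\nu|=1$ and $\sigma(a)^*=\sigma^{-1}(a^*)$. For $a,b\in A$ and $n\in\mathbb Z$,
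$$\Delta(\delta^na)=(\delta^n\otimes\delta^n)\Delta(a),\qquad\widehat\psi\big(\varphi(\,\cdot\,b)^*\varphi(\,\cdot\,a)\big)=\varphi(b^*a).$$

**Proof:** The first two claims follow by conjugating the identities that define $\nu$ and $\sigma$.

By (f), the map $\omega\mapsto\omega(\,\cdot\,\delta^{-1})$ is the automorphism $\widehat S^{-2}\widehat\sigma$ of $\widehat A$. This means that $\Delta(a\delta^{-1})=\Delta(a)(\delta^{-1}\otimes\delta^{-1})$. Taking adjoints and iterating gives the third claim.

By (e), we have $\widehat\psi(\omega^*\varphi(\,\cdot\,a))=\omega^*(S^{-1}(a))=\overline{\omega(a^*)}$. With $\omega=\varphi(\,\cdot\,b)$ this is the last claim. ∎

## 2. Duality with positive integrals

In this section we assume that $\varphi$ is positive. We make no positivity assumption on $\Delta$.

By faithfulness, $\langle a,b\rangle=\varphi(b^*a)$ is an inner product on $A$. Its norm is denoted by $\|\cdot\|_2$. We consider the linear bijections
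$$\ell(a)=\delta a,\qquad r(a)=a\delta,\qquad\kappa=\sigma^{-1}S^2 .$$

A linear bijection $T$ of $A$ is called *locally finite* if, for each $a$, the elements $T^na$ with $n\in\mathbb Z$ span a finite-dimensional space. A product of commuting locally finite maps is locally finite, and $T$ is locally finite if $T^2$ is. A symmetric locally finite map is diagonalizable, with real eigenvalues and orthogonal eigenspaces.

**2.1 Lemma** The maps $\ell$, $r$, $S^2$ and $\sigma$ are locally finite.

**Proof:** Fix a non-zero $c\in A$. By Lemma 1.3 and Proposition 1.2(c),
$$(\varphi(\delta^{2n}\,\cdot\,)\otimes\iota)(\Delta(a)(1\otimes b))=\varphi(\delta^{2n}a)\,\delta^{1-2n}b .$$
For fixed $a$ and $b$, the left hand side stays in a finite-dimensional space, because $\Delta(a)(1\otimes b)\in A\otimes A$. Take $a=c\sigma(c^*)$. Then $\varphi(\delta^{2n}a)=\|\delta^nc\|_2^2\neq0$ for all $n$. So $\ell$ is locally finite. Taking adjoints, so is $r$.

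Next consider $\kappa$. We have $\Delta\kappa=(\iota\otimes\kappa)\Delta$. Hence the character $\chi_n=\varepsilon\kappa^n$ satisfies $(\iota\otimes\chi_n)\Delta=\kappa^n$, and
$$(\iota\otimes\chi_{2n})(\Delta(a)(1\otimes b))=\chi_{2n}(b)\,\kappa^{2n}(a).$$
Again the left hand side stays in a finite-dimensional space. Take $b=(\varphi\otimes\iota)((c^*\otimes1)\Delta(c))$. Since $\varphi\kappa=\nu\varphi$ and $\kappa(c)^*=\kappa^{-1}(c^*)$, we get
$$\chi_{2n}(b)=\varphi(c^*\kappa^{2n}(c))=\nu^n\|\kappa^n(c)\|_2^2\ne0 .$$
So $\kappa$ is locally finite. The same is then true for $S\kappa S^{-1}=\sigma'S^2$.

Finally, $\sigma'\sigma^{-1}=\ell r^{-1}$ is locally finite, and
$$S^4=\kappa\,(\sigma'S^2)\,(\sigma'\sigma^{-1})^{-1}$$
is a product of commuting locally finite maps. Therefore $S^2$ and $\sigma=S^2\kappa^{-1}$ are locally finite. ∎

For algebraic quantum groups, one can see that $\delta$ is positive from the formula $\varphi(a^*a)\delta=(\varphi\otimes\iota)(\Delta(a)^*\Delta(a))$. We have no such formula. Instead, we compare the sign of $\delta$ with the sign of $S^2$.

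**2.2 Proposition** We have $\nu=1$. The maps $\ell$, $r$, $S^2$, $\sigma$ and $\sigma'$ are simultaneously diagonalizable, with strictly positive eigenvalues.

**Proof:** Because $\langle\sigma(a),a\rangle=\varphi(aa^*)$, the map $\sigma$ is positive definite. By Lemma 2.1 it is diagonalizable with positive eigenvalues. If $\sigma(a)=sa$, then $\sigma(\delta a)=\nu^{-1}s\,\delta a$. So $\nu>0$, and hence $\nu=1$.

Now $\sigma(\delta)=\delta=S^2(\delta)$, so the five maps commute. The map $\ell$ is symmetric since $\delta^*=\delta$. The map $r$ is symmetric since also $\varphi(b^*a\delta)=\varphi(\delta b^*a)$.

Put $P=r^{-1}S^2$. From Proposition 1.2(c) we get $\varphi(\delta S(y))=\varphi(y)$ for all $y$. We also have $S(a)S(a)^*\delta=S(\delta^{-1}S^{-2}(a^*)a)$. Therefore
$$\|S(a)^*\delta\|_2^2=\varphi(\delta^{-1}S^{-2}(a^*)a)=\langle a,Pa\rangle .$$
So $P$ is positive definite, and it is locally finite. It follows that $A$ is spanned by joint eigenvectors of $\ell$, $r$, $P$ and $\sigma$. These are also eigenvectors of $S^2=rP$ and of $\sigma'=\ell r^{-1}\sigma$.

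Let $a$ be a joint eigenvector, with $S^2(a)=sa$. By non-degeneracy there is a joint eigenvector $b$ with $ab\ne0$. Write $Pb=pb$. Because $S^2$ is multiplicative,
$$P(ab)=S^2(a)S^2(b)\delta^{-1}=sp\,ab .$$
Both $p$ and $sp$ are eigenvalues of $P$, so $s>0$. Thus $S^2$ has positive eigenvalues. The same follows for $r=S^2P^{-1}$, then for $\ell$ by taking adjoints, and then for $\sigma'$. ∎

We arrive at the first main result (*duality for algebraic quantum hypergroups with positive integrals*).

**2.3 Theorem** For any ∗-algebraic quantum hypergroup $(A,\Delta)$, the following are equivalent.

(i) $A$ has a positive left integral.

(ii) $A$ has a positive right integral.

(iii) $\widehat A$ has a positive left integral.

(iv) $\widehat A$ has a positive right integral.

If $\varphi$ is positive, then $\psi=\varphi S$, $\widehat\varphi$ and $\widehat\psi$ are themselves positive, and the scaling constant is $1$.

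**Proof:** If $\varphi$ is positive, then $\psi(a^*a)=\langle r(a),a\rangle\ge0$ by Proposition 2.2. So (i) implies (ii). By Proposition 1.2(e), (ii) implies (iii). The same two implications for $\widehat A$, together with biduality, give (iii) ⇒ (iv) ⇒ (i). The last statement has been obtained along the way. ∎

Proposition 2.2 also provides the analytic structure. Write $D=S^2$. For $z\in\mathbb C$, the powers $D^z$, $\sigma^z$ and $r^z$ are defined on eigenvectors.

**2.4 Proposition** The maps $D^z$ and $\sigma^z$ are automorphisms of $A$ that preserve $\varphi$. We have $\varepsilon D^z=\varepsilon$ and
$$D^z(a)^*=D^{-\bar z}(a^*),\qquad\sigma^z(a)^*=\sigma^{-\bar z}(a^*),$$
$$\Delta D^z=(D^z\otimes D^z)\Delta,\qquad\Delta\sigma^z=(D^z\otimes\sigma^z)\Delta .$$
The map $R=SD^{-1/2}$ is an involutive ∗-anti-automorphism with $\Delta R=\zeta(R\otimes R)\Delta$, $\varepsilon R=\varepsilon$ and $\varphi R=\psi$. The GNS representations of $\varphi$ and $\psi$ are unitarily equivalent.

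**Proof:** Suppose that a linear map intertwines two diagonalizable maps with positive eigenvalues. Then it also intertwines their $z$-th powers. For a conjugate linear map the same holds, with $\bar z$ on one side. Apply this to the product, the involution, $\varphi$, $\varepsilon$, $S$ and the map $a\otimes b\mapsto\Delta(a)(1\otimes b)$. This gives the statements about $D^z$ and $\sigma^z$, and shows that $S$ commutes with $D^z$. The properties of $R$ follow.

Finally, $r^{1/2}$ commutes with left multiplications, and $\psi(b^*a)=\langle r^{1/2}a,r^{1/2}b\rangle$. ∎

We write $\tau_z=D^{iz}$. Then $S=R\tau_{-i/2}$ is the polar decomposition of the antipode.

## 3. Bounded representations

We continue to assume that $\varphi$ is positive. Let $H$ be the completion of $A$, let $\Lambda:A\to H$ be the inclusion, and put $\pi(a)\Lambda(b)=\Lambda(ab)$. We write
$$\omega_{b,c}=\varphi(c^*\,\cdot\,b),\qquad\omega_b=\omega_{b,b}.$$
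The functionals $\omega_b$ span $\widehat A$.

The operators $\pi(a)$ can be unbounded (Example 5.4). We will show that each of the following algebraic conditions prevents this.

**3.1 Definition** The coproduct is *weakly positive* if $(\omega_b\otimes\omega_c)\Delta(a^*a)\ge0$ for all $a,b,c\in A$. It is *$n$-positive* if
$$\sum_{i,j=1}^n(\varphi\otimes\varphi)(x_i^*\Delta(a_i^*a_j)x_j)\ge0$$
for all $a_i\in A$ and $x_i\in A\otimes A$. It is *positive* if it is $1$-positive, and *completely positive* if it is $n$-positive for all $n$.

Weak positivity follows from all the other conditions. A multiplicative coproduct is completely positive.

The next lemma takes the place of the multiplicative unitary.

**3.2 Lemma** Let $Y$ be a subspace of $A$ and let $e\in A$ be such that $Ye$ is finite-dimensional. There is a constant $C$ such that
$$\|ye\|_2\le C\varphi(y)$$
for all $y\in Y$ that satisfy $\varphi(c^*yc)\ge0$ for every $c\in A$.

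**Proof:** Such an element $y$ is self-adjoint, by polarization and faithfulness. Choose $u\in A$ with $yu=y$, so that also $u^*y=y$. Then $\varphi(y)=\varphi(u^*yu)\ge0$. The Cauchy–Schwarz inequality for the form $(v,w)\mapsto\varphi(w^*yv)$, with $w=u$, gives
$$|\varphi(yv)|^2\le\varphi(y)\,\varphi(v^*yv)\qquad(v\in A).$$
Put $z=ye$ and $v=e\sigma(z^*)$. Then
$$\varphi(yv)=\varphi(z\sigma(z^*))=\|z\|_2^2,\qquad\varphi(v^*yv)=\varphi\big(\sigma(z^*)^*e^*z\,\sigma(z^*)\big).$$
The last expression depends only on $z$. It is a homogeneous polynomial of degree three on the finite-dimensional real vector space $Ye$. So it is at most $C\|z\|_2^3$ in absolute value, and we find $\|z\|_2^4\le C\varphi(y)\|z\|_2^3$. ∎

**3.3 Proposition** If $\Delta$ is weakly positive, then $\pi(a)$ is bounded for all $a\in A$.

**Proof:** Put $p=a^*a$ and $Y=\{T_\omega(p)\mid\omega\in\widehat A\}$. Choose $e\in A$ with $\varepsilon(e)=1$. The space $Ye$ consists of slices of $\Delta(p)(1\otimes e)\in A\otimes A$, so it is finite-dimensional.

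Take $b\in A$ and let $y=T_{\omega_b}(p)$. Weak positivity says that Lemma 3.2 applies to $y$. Left invariance gives $\varphi(y)=\varphi(p)\|b\|_2^2$. Since $\varepsilon$ is bounded on $Ye$, there is a constant $C'$, independent of $b$, with
$$\|ab\|_2^2=\omega_b(p)=\varepsilon(ye)\le C'\|ye\|_2\le CC'\varphi(p)\|b\|_2^2 .\qquad∎$$

Whenever $\pi$ is bounded, we identify $A$ with $\pi(A)$ and put $M=A''$. We now recall the standard objects associated with this situation.

The map $\sigma^{1/2}$ is essentially self-adjoint on $\Lambda(A)$, and $J\Lambda(a)=\Lambda(\sigma^{1/2}(a^*))$ defines an antiunitary. Since $\Lambda(a^*)=J\Lambda(\sigma^{1/2}(a))$, we see that $A$ is a left Hilbert algebra with modular conjugation $J$.

By [T, Chapters VI–IX], $\varphi$ extends to a normal faithful semifinite weight $\widetilde\varphi$ on $M$, whose modular group extends $\sigma^{it}$. The map $\Lambda$ extends to the GNS map on $\mathcal N=\{x\in M\mid\widetilde\varphi(x^*x)<\infty\}$, and
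$$xJ\Lambda(c)=JcJ\Lambda(x)\qquad(x,c\in\mathcal N).\tag{3.1}$$
Every positive normal functional on $M$ is a vector functional.

Each $\omega\in\widehat A$ extends to a normal functional, and $\omega(1)=\widehat\varepsilon(\omega)$. The functionals $\omega_b$ are norm dense in $M_*^+$. By Kaplansky's theorem, a normal functional that is positive on $A$ is positive on $M$.

**3.4 Lemma** Assume that $\pi$ is bounded. Let $K_0$ be a dense subspace of a Hilbert space $K$. Let $(x,y)\mapsto\Omega_{x,y}$ be a sesquilinear map from $K_0\times K_0$ to $\widehat A$, with $\Omega_{x,x}$ positive on $A$ and $\Omega_{x,y}(1)=\langle x,y\rangle$. Then there is a normal unital positive map $\Phi:M\to B(K)$ with $\langle\Phi(m)x,y\rangle=\Omega_{x,y}(m)$.

**Proof:** For $m\in M^+$ we have $0\le\Omega_{x,x}(m)\le\|m\|\,\|x\|^2$. So the forms are bounded and define a unital positive map. It is normal because it is bounded and each $\Omega_{x,y}$ is normal. ∎

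**3.5 Proposition** If $\Delta$ is weakly positive, then $T_\omega$ is bounded for $\|\cdot\|_2$, for all $\omega\in\widehat A$.

**Proof:** Let $\|b\|_2=1$ and $T=T_{\omega_b}$. Lemma 3.4, with $\Omega_{c,d}=\omega_b\,\omega_{c,d}$, shows that $T$ extends to a unital positive map on $M$. Kadison's inequality [K] gives $T(h)^2\le T(h^2)$ for self-adjoint $h\in A$. Applying $\varphi$, we get $\|T(h)\|_2\le\|h\|_2$.

Consequently $T$ is contractive for the norm $|\cdot|$ given by
$$|a|^2=\|a\|_2^2+\|a^*\|_2^2=2\|\operatorname{Re}a\|_2^2+2\|\operatorname{Im}a\|_2^2 .$$
By linearity, every $T_\omega$ is bounded for this norm.

By Proposition 2.2, it suffices to consider $\omega$ with $\omega D=\lambda\omega$ for some $\lambda>0$. Then $T_\omega\sigma=\lambda\sigma T_\omega$. So $T_\omega$ maps the eigenspace of $\sigma$ for the eigenvalue $s$ into the one for $s/\lambda$. On the first space we have $|a|^2=(1+s)\|a\|_2^2$. Hence, for $a$ in that space,
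$$\|T_\omega a\|_2^2\le C\,\frac{1+s}{1+s/\lambda}\,\|a\|_2^2\le C\max(1,\lambda)\|a\|_2^2 ,$$
with $C$ independent of $s$. The eigenspaces are mutually orthogonal, and so are their images. The result follows. ∎

This gives the second main result.

**3.6 Theorem** Let $(A,\Delta)$ be a ∗-algebraic quantum hypergroup with a positive left integral and a weakly positive coproduct. Then the GNS representations of $A$ for $\varphi$ and $\psi$, and those of $\widehat A$ for $\widehat\varphi$ and $\widehat\psi$, are all by bounded operators.

**Proof:** For $\varphi$, this is Proposition 3.3. By Lemma 1.3 and Proposition 1.2(e), the GNS representation for $\widehat\psi$ is $\omega\mapsto T_{\omega S^{-1}}$ on $\Lambda(A)$. It is bounded by Proposition 3.5. The other two cases follow from Proposition 2.4, applied to $A$ and to $\widehat A$. ∎

## 4. The operator algebraic completion

As before, $\varphi$ is positive. We first extend the coproduct, and then we show that the extended integrals are invariant.

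**4.1 Theorem** For $n\ge1$, the following are equivalent.

(i) $\Delta$ is $n$-positive.

(ii) $\pi$ is bounded and $\Delta$ extends to a normal unital $n$-positive map $M\to M\bar\otimes M$.

For $n=1$, they are also equivalent to:

(iii) $\pi$ is bounded and $\Delta$ is contractive for the operator norms on $H$ and $H\otimes H$.

If these conditions hold, $M_*$ is an associative Banach algebra for the product $\omega\omega'=(\omega\otimes\omega')\Delta$. For the norm closure $A_r$ of $A$, both $\Delta(A_r)(1\otimes A_r)$ and $\Delta(A_r)(A_r\otimes1)$ lie in $A_r\otimes A_r$.

**Proof:** For $x,y\in A\otimes A$, put $\Omega_{x,y}(a)=(\varphi\otimes\varphi)(y^*\Delta(a)x)$. This is a finite sum of products $\omega_{b,c}\,\omega_{b',c'}$, so it belongs to $\widehat A$. Because $\widehat\varepsilon$ is multiplicative, $\widehat\varepsilon(\Omega_{x,y})=\langle x,y\rangle$.

Assume (i). By Proposition 3.3 and Lemma 3.4, $\Delta$ extends to a normal unital positive map $M\to B(H\otimes H)$. For $a\in A$ we have $\Delta(a)(A\otimes A)\subseteq A\otimes A$, so $\Delta(a)\in M\bar\otimes M$. By normality, the whole range lies in $M\bar\otimes M$. Kaplansky's theorem for $M_n(A)\subseteq M_n(M)$ shows that the extension is $n$-positive. So (ii) holds. The converse is clear.

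A unital positive map is contractive, so (ii) implies (iii). If (iii) holds, the normal functional $\Omega_{x,x}$ has norm at most $\|x\|^2=\Omega_{x,x}(1)$. It is therefore positive, and this is (i) for $n=1$.

The last two statements follow by continuity from the corresponding ones for $\widehat A$ and $A$. ∎

If $\Delta$ is completely positive, the associativity of $M_*$ is the same as $(\Delta\otimes\iota)\Delta=(\iota\otimes\Delta)\Delta$ on $M$.

*For the rest of this section, $\Delta$ is assumed to be positive.* For $\omega\in M_*$ we define $T_\omega=(\omega\otimes\iota)\Delta$ on $M$. Then $T_{\omega\omega'}=T_{\omega'}T_\omega$.

For real $t$, the automorphism $\tau_t$ preserves $\varphi$, so it is unitarily implemented and extends to $M$. The formula $I\Lambda(a)=\Lambda(r^{1/2}R(a^*))$ defines an antiunitary with $R(a)=Ia^*I^{-1}$, so $R$ extends to $M$ as well. By normality, the relations of $\Delta$ with $R$, $\tau_t$ and $\sigma^{it}$ remain valid on $M$. The weight $\widetilde\psi=\widetilde\varphi R$ extends $\psi$.

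We will use the standard symmetric pairing of a weight. For $y\in A$, put
$$\rho_y=\varphi(\,\cdot\,\sigma^{1/2}(y))\in\widehat A .$$
Then $\rho_y(x)=\rho_x(y)$ for $x,y\in A$. Also, $\rho_{c^*c}$ is the vector functional of $J\Lambda(c)$. By (3.1) and linearity,
$$\rho_y(x^*x)=\langle yJ\Lambda(x),J\Lambda(x)\rangle\qquad(y\in A,\ x\in\mathcal N).\tag{4.1}$$
In particular, $\rho_y\ge0$ if $y\in A\cap M^+$. We write $E=\{e\in A\mid0\le e\le1\}$.

**4.2 Lemma** Every finite subset of $A$ has a local unit $e\in E$ with $\sigma(e)=e$. For all $x\in M^+$,
$$\widetilde\varphi(x)=\sup_{e\in E}\rho_e(x).$$

**Proof:** We may assume that the finite set is closed under the involution and consists of eigenvectors of $\sigma$. Take a local unit for it, and let $u$ be its component in the eigenspace of $\sigma$ for the eigenvalue $1$. Then $u$, $u^*$ and $f=u^*u$ are again local units.

Choose an integer $N\ge\max(1,\|f\|)$ and put $k(t)=(1-t)(1-t/N)^N$. We have $k(0)=1$ and $k(1)=0$, and $|k(t)|\le\max(1,t)\exp(-t)\le1$ on $[0,N]$. So $e=1-k(f)^2$ is as required.

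The inequality $\rho_e\le\widetilde\varphi$ for $e\in E$ follows from (4.1). The local units just constructed form a net that converges strongly to $1$, and they satisfy $\rho_{e^2}(x)=\widetilde\varphi(exe)$. Lower semicontinuity of $\widetilde\varphi$ gives the opposite inequality. ∎

**4.3 Lemma** For $x,y\in A$ and $\omega\in M_*$, we have $\rho_y(T_\omega x)=\rho_x(T_{\omega R}\,y)$.

**Proof:** By continuity, we may assume that $\omega\in\widehat A$. By (1.1) and Proposition 2.4,
$$\rho_y(T_\omega x)=\varphi\big(x\,T_{\omega S^{-1}}(\sigma^{1/2}(y))\big)=\varphi\big(x\,\sigma^{1/2}(T_{\omega S^{-1}D^{1/2}}\,y)\big).$$
Now use $S^{-1}D^{1/2}=R$ and the symmetry of $\rho$. ∎

For $x\in M^+$ of finite weight, let $\rho_x$ be the vector functional of $J\Lambda(x^{1/2})$. By (3.1), we again have $\rho_x(y)=\rho_y(x)$. By (4.1), this notation agrees with the earlier one.

We now prove invariance on all of $M^+$, including the elements of infinite weight. For locally compact quantum groups, this strong form is due to Kustermans and Vaes [K-V]. We use the convention $0\cdot\infty=0$.

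**4.4 Theorem** Let $\varphi$ and $\Delta$ be positive. For all $x\in M^+$ and $\omega\in M_*^+$,
$$\widetilde\varphi((\omega\otimes\iota)\Delta(x))=\omega(1)\widetilde\varphi(x),\qquad\widetilde\psi((\iota\otimes\omega)\Delta(x))=\omega(1)\widetilde\psi(x).$$
If $\widetilde\varphi(x)<\infty$, the antipode property (1.1) holds in the form $\rho_{T_\omega x}=\rho_x\circ T_{\omega R}$.

**Proof:** Fix $x\in M^+$ and put $h(\omega)=\widetilde\varphi(T_\omega x)$. This function on $M_*^+$ is additive, positively homogeneous and lower semicontinuous.

*Step 1. Let $\omega$ be a state that belongs to $\widehat A$.* Then so is $\omega'=\omega R$. For $e\in E$ we have $T_{\omega'}e\in E$. By Lemma 4.3 and normality,
$$\rho_e(T_\omega x)=\rho_{T_{\omega'}e}(x).$$
Lemma 4.2 now gives $h(\omega)\le\widetilde\varphi(x)$.

Conversely, let $f\in E$. Write $\omega'\omega_f=\varphi(\,\cdot\,c)$ with $c\in A$, and choose $e\in E$ with $ec=c$. Put $z=T_{\omega'}e$. Then
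$$\langle(1-z)\Lambda(f),\Lambda(f)\rangle=(\omega'\omega_f)(1-e)=0 .$$
Since $z\le1$, we get $zf=f$. So $z$ and $f$ commute, and $z-f=z(1-f)\ge0$. Hence $h(\omega)\ge\rho_z(x)\ge\rho_f(x)$. Taking the supremum over $f$, we find $h(\omega)=\widetilde\varphi(x)$.

*Step 2. Let $\widetilde\varphi(x)<\infty$.* The functionals $\omega_b$ are dense in $M_*^+$. By Step 1 and lower semicontinuity, $h(\omega)\le\omega(1)\widetilde\varphi(x)$ for all $\omega\ge0$. So $h$ extends to a bounded linear functional on $M_*$. Equality then follows from Step 1 by continuity.

*Step 3. Let $\widetilde\varphi(x)=\infty$ and $\omega\neq0$.* Choose $y\in E$ such that $z=T_{\omega R}\,y$ is non-zero, and then $a\in A$ with $za\ne0$. The element
$$za=(\omega R\otimes\iota)(\Delta(y)(1\otimes a))$$
belongs to $A$. So $w=(za)(za)^*$ is a non-zero positive element of $A$. With $\eta=\|z^{1/2}a\|^{-2}$ we have $z\ge\eta w$.

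For $b\in A$, Lemma 4.3 gives
$$(\omega\rho_y)(b^*b)=\rho_{b^*b}(z)\ge\eta\,\rho_{b^*b}(w)=\eta\,\rho_w(b^*b).$$
Hence $\omega\rho_y\ge\eta\rho_w$ in $M_*$. We apply Step 1 twice, first to $\rho_y$ and the element $T_\omega x$, and then to $\rho_w$ and $x$. This yields
$$\varphi(y)h(\omega)=h(\omega\rho_y)\ge\eta\,h(\rho_w)=\infty .$$

This proves left invariance. Right invariance follows because $R$ flips the coproduct.

For the last statement, let $y\in A\cap M^+$. By Lemma 4.3 and symmetry, the normal functionals $\rho_y\circ T_\omega$ and $\rho_{T_{\omega R}y}$ agree on $A$, and hence on $M$. Evaluating in $x$ and using symmetry again, we get $\rho_{T_\omega x}(y)=\rho_x(T_{\omega R}\,y)$. Both sides are normal in $y$, and the result follows. ∎

## 5. The compact case and examples

We first recall the notion of Chapovsky and Vainerman ([C-V], see also [Ka, Section 1]).

**5.1 Definition** A *compact quantum hypergroup* is a separable unital C∗-algebra $B$ with the following data.

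(a) There is a coassociative unital completely positive map $\Delta:B\to B\otimes B$, and a character $\varepsilon$ that is a counit.

(b) There is a conjugate linear multiplicative involution $\star$ that commutes with $*$ and satisfies $\Delta\star=\zeta(\star\otimes\star)\Delta$.

(c) The positive definite elements span a dense subspace. Here $a$ is positive definite if $(\xi\otimes\xi^+)\Delta(a)\ge0$ for all $\xi\in B^*$, where $\xi^+(b)=\overline{\xi(b^\star)}$. There is then a unique two-sided invariant state $\varphi$.

(d) There is a continuous one-parameter group $\tau_t$ of automorphisms of $B$, together with dense subalgebras $B_0\subseteq B$ and $B_1\subseteq B\otimes B$. The group $\tau_t$ extends to a complex one-parameter group on $B_0$, and so do $\tau_t\otimes\iota$ and $\iota\otimes\tau_t$ on $B_1$. The algebra $B_0$ is invariant under $*$ and $\star$, and $\Delta(B_0)\subseteq B_1$.

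(e) On $B_0$, the state $\varphi$ is faithful, $\varphi\tau_z=\varphi$ and $\Delta\tau_z=(\tau_z\otimes\tau_z)\Delta$. For some $z_0$, the map $S=*\circ\tau_{z_0}\circ\star$ satisfies
$$(\iota\otimes\varphi)\big((S\otimes\iota)(\Delta(a))(1\otimes b)\big)=(\iota\otimes\varphi)((1\otimes a)\Delta(b))\qquad(a,b\in B_0).$$

In the next theorem, the assumption on the dimension only serves to ensure separability.

**5.2 Theorem** Let $(A,\Delta)$ be a ∗-algebraic quantum hypergroup of compact type and of countable dimension. Then $A$ is a dense ∗-subalgebra of a compact quantum hypergroup, with the same coproduct, if and only if it has a positive left integral and $\Delta$ is completely positive.

**Proof:** The conditions are necessary, because the invariant state restricts to a left integral on $A$.

Conversely, assume that they hold, and normalize $\varphi(1)=1$. Since $\Delta(1)=1\otimes1$, we have $\delta=1$, so $\varphi$ is also right invariant. The counit need not be continuous on $A_r$. We therefore let $B$ be the closure of $\{(\pi(a),\varepsilon(a))\mid a\in A\}$ in $A_r\oplus\mathbb C$. Then
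$$B\otimes B\subseteq(A_r\otimes A_r)\oplus A_r\oplus A_r\oplus\mathbb C ,$$
and the four components of $\Delta(a)$ are $(\pi\otimes\pi)\Delta(a)$, $\pi(a)$, $\pi(a)$ and $\varepsilon(a)$. By Theorem 4.1, each of them extends to a unital completely positive map on $B$. This gives (a).

The maps $R$ and $\tau_t$ are isometric on $A_r$ and preserve $\varepsilon$, so they extend to $B$. Put
$$a^\star=R(a^*),\qquad B_0=A,\qquad B_1=A\otimes A,\qquad z_0=i/2 .$$
Then $*\circ\tau_{z_0}\circ\star=D^{1/2}R=S$. So (b), (d) and (e) follow from Proposition 2.4 and (1.1).

It remains to prove (c). For $c\in A$, let $a_c=(\iota\otimes\rho_{c^*})\Delta(c)$. These elements span $A$, by polarization and Proposition 1.2(a). Since $\Delta(A)\subseteq A\otimes A$, the computation in Lemma 4.3 is valid for every linear functional on $A$.

Take $\xi\in B^*$ and put $d=T_\xi c\in A$. We have $\xi^+R(b)=\overline{\xi(b^*)}$, so that $T_{\xi^+R}(c^*)=d^*$. Therefore
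$$(\xi\otimes\xi^+)\Delta(a_c)=\rho_{c^*}(T_{\xi^+}d)=\rho_d(d^*)=\langle\sigma^{1/2}(d),d\rangle\ge0 .\qquad∎$$

We now show that the hypotheses on the coproduct cannot be dropped. We use the classical device of declaring an orthogonal system to be the set of characters of a signed hypergroup.

**5.3 Lemma** Let $A$ be a commutative unital ∗-algebra with a faithful state $\varphi$ and a ∗-character $\varepsilon$. Let $p_0=1,p_1,p_2,\dots$ be an orthogonal basis of self-adjoint elements with $\varepsilon(p_n)=1$. Then $\Delta(p_n)=p_n\otimes p_n$ makes $A$ into a ∗-algebraic quantum hypergroup of compact type, with counit $\varepsilon$, integral $\varphi$ and $S=\iota$.

**Proof:** The functional $\varphi$ is invariant because $\varphi(p_n)=0$ for $n\ge1$. For $a=p_n$ and $b=p_m$, both sides of (1.1) are equal to $\varphi(p_np_m)p_n$. The other axioms are clear. ∎

**5.4 Example** *Positive integrals, but no faithful bounded representation.*

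Let $A$ be the algebra of functions on $\{0,1,2,\dots\}$ spanned by the polynomials and by the characteristic functions $e_n$ of the points $n\ge1$. Put
$$\varphi(f)=\sum_{n\ge1}2^{-n}f(n),\qquad\varepsilon(f)=f(0).$$
The state $\varphi$ is faithful on $A$. Testing against the $e_n$ shows that $\varepsilon$ is not of the form $\varphi(\,\cdot\,g)$. So, in the real inner product space of self-adjoint elements, $\varepsilon$ is non-zero on $W^\perp$ for every finite-dimensional subspace $W$.

We construct a basis as in Lemma 5.3 by induction, starting with $p_0=1$. Let $W$ be the span of the elements chosen so far. Let $v$ be the next element of a fixed countable self-adjoint spanning set. Choose $u\in W^\perp$ with $\varepsilon(u)\ne0$. The span of $u$ and the projection of $v$ on $W^\perp$ has dimension one or two. It has an orthogonal basis that avoids the kernel of $\varepsilon$. We normalize this basis and add it to the list.

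We obtain a ∗-algebraic quantum hypergroup of compact type with positive integrals. The function $t(n)=n$ satisfies $te_n=ne_n$ for all $n\ge1$. So $A$ has no submultiplicative norm at all.

**5.5 Example** *A bounded representation, but a discontinuous coproduct.*

Let $A=\mathbb C[t]$ and let $\varphi$ be the arcsine law on $[-1,1]$. Let $\varepsilon$ be evaluation in $\cos\theta$, where $\theta/\pi$ is irrational. Take $p_n=C_n/\cos n\theta$, where $C_n$ are the Chebyshev polynomials of the first kind. Lemma 5.3 applies, and the operator norm is the supremum norm on $[-1,1]$. However, $\|\Delta(p_n)\|/\|p_n\|=1/|\cos n\theta|$ is unbounded.

Our last example shows that the correspondence in the third problem fails in the other direction. The positivity of its coproduct is a special case of the Achour–Trimèche theorem (see [B-H, Theorem 4.2]). We verify it directly.

**5.6 Example** *A compact quantum hypergroup without an algebraic core.*

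Let $B=C([0,\pi])$ and let $\mu$ be the probability measure proportional to $e^{2t}dt$. Put $f_n(t)=e^{-t}g_n(t)$, where
$$g_0(t)=e^t,\qquad g_n(t)=\cos nt+\tfrac1n\sin nt\quad(n\ge1).$$
The $f_n$ are Neumann eigenfunctions of $f\mapsto f''+2f'$ with distinct eigenvalues. So they are orthogonal for $\mu$. Their span is dense in $B$, because $f_0=1$ and the derivatives $f_n'(t)=-(n+\frac1n)e^{-t}\sin nt$ span a dense subspace of $L^1([0,\pi])$.

For $s,t\in[0,\pi]$, each $g=g_n$ satisfies the elementary identities
$$g(s)g(t)=\tfrac12g(s+t)+\tfrac12g(|s-t|)+\tfrac12\int_{|s-t|}^{s+t}g(u)\,du,$$
$$g(\pi+s)=g(\pi-s)+2\int_0^se^{s-u}g(\pi-u)\,du .$$
Use the second one to replace all values outside $[0,\pi]$ in the first. We obtain positive measures $m_{s,t}$ on $[0,\pi]$, independent of $n$, with
$$f_n(s)f_n(t)=\int f_n\,dm_{s,t}.$$
The case $n=0$ shows that they have mass one. So $\Delta(f_n)=f_n\otimes f_n$ extends to a unital positive map $B\to B\otimes B$. It is completely positive because $B$ is commutative.

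Let $\varepsilon$ be evaluation in $0$, let $\star$ be complex conjugation and let $\tau_t=\iota$. Take $B_0=B$ and $B_1=B\otimes B$. The $f_n$ are positive definite. The remaining axioms of Definition 5.1, with $\varphi=\mu$, are checked on the $f_n$ as in Lemma 5.3. So $B$ is a compact quantum hypergroup.

Suppose that a dense subalgebra $A\subseteq B$ is an algebraic quantum hypergroup for this coproduct. It contains an invertible element of $B$, and a local unit for that element must be $1$. Hence $\Delta(A)\subseteq A\otimes A$. For $a\in A$, all the elements
$$(\mu(f_n\,\cdot\,)\otimes\iota)\Delta(a)=\mu(f_na)f_n$$
then lie in one finite-dimensional subspace of $A$. So $a$ is a finite linear combination of the $f_n$, and each $f_n$ that occurs belongs to $A$. By density, $A$ is the span of all the $f_n$. But this span does not contain $f_1(t)^2=e^{-2t}(1+\sin2t)$, and we have a contradiction.

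## 6. Conclusions and further research

The ∗-algebraic quantum hypergroups with a positive left integral form a class that is closed under duality. They have the same analytic structure as in the case of algebraic quantum groups, and for this nothing has to be assumed about the positivity of the coproduct.

That property enters when one passes to operator algebras. It is necessary and sufficient for a completion on the GNS space with contractive coproduct. The boundedness of the representations and the invariance of the weights then follow.

Positivity of the coproduct does not pass to the dual. This fails already for finite commutative hypergroups (see [J]). So when $\Delta$ is positive, the dual always acts boundedly by Theorem 3.6, but Theorem 4.1 extends $\widehat\Delta$ contractively only when $\widehat\Delta$ is positive too.

We have assumed throughout that one integral is positive. Suppose instead that a non-unital $A$ has a C∗-norm for which $\Delta$ extends to a completely positive map. We do not know whether a positive left integral must then exist.
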